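# A critical growth rate for populations in weakly compressible random flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microorganisms confined to a layer of a turbulent fluid are carried by a compressible flow, which lowers their mean concentration, or carrying capacity, $Z$. The dependence of $Z$ on the growth rate $\mu$ and the compressibility $\kappa$ has so far been described by a numerical data collapse with two fitted parameters. We derive it, with no free parameter, in the limit of small diffusivity, and find a sharp transition. For a smooth white-in-time flow with gradient time scale $\tau$ we prove that $Z\to1-\kappa/(\mu\tau)$ when $\mu\tau>\kappa$. For $\mu\tau<\kappa$, $Z$ vanishes as a power of the diffusive length, with exponent $4(\sqrt\kappa-\sqrt{\mu\tau})^2+O(\kappa^{4/3})$. The transition persists in a class of flows with finite correlation time, whose carrying capacity approaches the same universal curve at weak compressibility.

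PACS: 47.27.-i, 47.27.E-, 87.23.Cc. Keywords: Fisher equation, population dynamics, random flows.

---

Many marine bacteria and algae stay near a preferred depth. The water around them is incompressible, but its motion within their layer has sources and sinks. Organisms are crowded into the sinks, where they compete, while the sources are left almost empty. The usual description of this process is the Fisher-Kolmogorov-Petrovsky-Piscounov (FKPP) equation [1] with an advection term.

Simulations in one [2] and two [3] dimensions showed that such flows strongly reduce the carrying capacity $Z$. Reference [3] argued that $Z\to1/\langle P^2\rangle$ as $\mu\to0$, where $P$ is the density of passive tracers. Perlekar, Benzi, Nelson and Toschi [4] then varied the compressibility. They collapsed their data on a function of $(\mu\tau_\eta+\beta)/\kappa^\gamma$, where $\tau_\eta$ is the Kolmogorov time, with fitted values $\beta=0.1$ and $\gamma=0.62$. They also proposed that $Z$ is a power of the cutoff length, with exponent proportional to $\kappa^\gamma/(\mu\tau_\eta+\beta)$. To our knowledge, analytical results for $Z$ in compressible turbulence still concern only very fast or very slow growth; see the review [5] and the recent study of the Allee effect [6]. Rigorous biomass bounds exist for incompressible flows with a variable growth rate [7], and the passive problem $\mu=0$ is well understood [8,9].

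Here we treat arbitrary growth rates analytically. We use spatially smooth random flows and let the diffusivity tend to zero after the stationary state has been reached.

Our main result is that there is a critical growth rate $\mu_c$. Above it the universal function is $1-\mu_c/\mu$. Below it $Z$ vanishes with an anomalous exponent, which we determine to leading order in $\kappa$ by matching upper and lower bounds.

The concentration obeys
$$\partial_tc+\nabla\cdot(\mathbf uc)=D\nabla^2c+\mu c(1-c)\tag{1}$$
on the periodic unit square. The velocity is smooth in space, and stationary and ergodic in time. It is either white in time, as specified below, or such that $\max_x|\nabla\cdot\mathbf u|$ has a finite mean. We follow a tracer backward in time from $X_0=x$ and record its compression $K_s$:
$$dX_s=-\mathbf u(X_s,-s)\,ds+\sqrt{2D}\,dW_s,\qquad K_s=\exp\Big[-\int_0^s\nabla\cdot\mathbf u(X_{s'},-s')\,ds'\Big].\tag{2}$$
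We write $E_W$ for the average over the Brownian motion $W$, and $\langle\cdot\rangle$ for the average over $W$, $x$ and the flow. The carrying capacity is $Z=\langle c\rangle$ in the stationary state. A superscript $0$ marks tracers with $D=0$. We assume that
$$\mu_c=-\lim_{s\to\infty}s^{-1}\ln K^0_s\tag{3}$$
exists almost surely and in the mean, and is not random. This is the entropy production rate [10] of the time-reversed flow.

We say that the flow has *sampling bias at most $b$* if
$$e^{-b}\langle F\rangle\le\langle F(X_s)\rangle\le e^{b}\langle F\rangle\tag{4}$$
for all $s$, all small $D\ge0$, and every field $F(x)\ge0$ determined by the velocity before time $-s$. By a change of variables, $\langle F(X_s)\rangle=\langle FJ\rangle$, where $J$ is the Jacobian of the tracer map from time $-s$ to time $0$.

Renewing flows are an example. They consist of independent, identically distributed, statistically homogeneous segments of duration $t_0$, with a random time origin. The segments are otherwise arbitrary, and (3) follows from the law of large numbers. The segment containing $-s$ contributes to $J$ a factor between $e^{-b}$ and $e^b$, with $b=t_0\sup|\nabla\cdot\mathbf u|$. Each later factor has conditional mean $1$, by homogeneity and because a Jacobian has spatial mean $1$. Thus (4) holds.

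Our second example is the smooth Kraichnan flow [11], for which $b=0$ and Eqs. (1) and (2) are read in the Stratonovich sense. As in [4], we mix a solenoidal and a potential field, $\mathbf u=\mathbf u^i+\epsilon\,\mathbf u^c$. The two are independent, centered, Gaussian, homogeneous and white in time, with finitely many Fourier modes. We define $\tau$, $\kappa$ and $\chi$, with $\chi(0)=1$, by
$$\langle\partial_ju_k(x,t)\,\partial_ju_k(x,0)\rangle=\frac2\tau\,\delta(t),\qquad\langle\nabla\!\cdot\!\mathbf u(x+r,t)\,\nabla\!\cdot\!\mathbf u(x,0)\rangle=\frac{2\kappa}{\tau}\chi(r)\,\delta(t).\tag{5}$$
Velocity differences across $r$ have covariance $2d_{jk}(r)\delta(t)$. We assume that the solenoidal part $d^i(r)$ is positive definite for $r\ne0$ and isotropic at small scales:
$$d^i_{jk}(r)=\tfrac\lambda2\big(3|r|^2\delta_{jk}-2r_jr_k\big)+O(|r|^4),\qquad\lambda=\frac{1-\kappa}{4\tau}.\tag{6}$$
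Here $\lambda$ is the Lyapunov exponent of $\mathbf u^i$. The diffusive length is $\xi=\sqrt{4D/\lambda}$. Conversion of (2) to Itô form gives
$$\ln K_s=N_s-\mu_cs,\qquad\mu_c=\kappa/\tau,\tag{7}$$
where, for every $D$, $N_s$ is a Brownian motion of variance $2\mu_cs$.

We prove four statements, in which $y_+=\max(y,0)$.

**(A)** *If $\mu<\mu_c$, then $Z\to0$ as $D\to0$. If (4) holds, then for every $\mu>0$*
$$e^{-b}\Big(1-\frac{\mu_c}\mu\Big)_+\le\liminf_{D\to0}Z\le\limsup_{D\to0}Z\le e^{b}\Big(1-\frac{\mu_c}\mu\Big)_+.\tag{8}$$

**(B)** *In the Kraichnan flow, $Z\ge(1-\kappa/\mu\tau)_+$ for every $D$, with equality in the limit $D\to0$. For $\mu>\mu_c$, the one-point law of $c$ tends to the gamma density proportional to $c^{\mu/\mu_c-2}e^{-\mu c/\mu_c}$.*

**(C)** *For every $\mu>0$ and $D>0$, $Z\ge1/\langle P^2\rangle$. Here $P$ solves (1) with $\mu=0$ and unit mass, and $\langle P^2\rangle$ is its long-time mean square.*

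**(D)** *In the Kraichnan flow with $\mu<\mu_c$, $Z$ vanishes at least as fast as a positive power of $\xi$. Moreover, there are $\kappa_0>0$ and $C$, depending only on $\mathbf u^i$ and $\mathbf u^c$, such that for $\kappa<\kappa_0$ and $0<\mu\le\mu_c$*
$$\limsup_{D\to0}\left|\frac{\ln Z}{\ln\xi}-4\big(\sqrt\kappa-\sqrt{\mu\tau}\big)^2\right|\le C\kappa^{4/3}.\tag{9}$$

For renewing flows $\mathbf u^i+\epsilon\,\mathbf u^c$ with bounded divergence, $b=O(\sqrt\kappa)$. Equation (8) then locates the transition exactly and gives the universal curve with relative error $O(\sqrt\kappa)$. The gamma law is familiar from the logistic equation for a single patch with a noisy growth rate [12]. The content of (B) is that it describes the spatial problem when the long-time limit is taken first.

We begin by constructing the stationary state. In coordinates carried by the flow, with Jacobian $J$, the field $m=Jc$ obeys
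$$\partial_tm=D\mathcal A_tm+\mu m(1-m/J).$$
The elliptic operator $\mathcal A_t$ does not depend on $D$, and its coefficients are continuous in time even for white noise [13]. The comparison principle therefore holds in each realization, as does the Feynman–Kac formula
$$c(x,0)=E_W\Big[c(X_t,-t)\,K_t\exp\Big(\mu t-\mu\int_0^tc(X_s,-s)\,ds\Big)\Big].\tag{10}$$

For $D=0$, the solution with infinite initial data is $m_0=e^{\mu t}/(\mu\int_0^te^{\mu s}J_s^{-1}ds)$. On a finite time interval $tm_0$ is positive and smooth in space, uniformly in $t$. Hence $|\mathcal A_tm_0|\le Am_0$ for some finite random $A$, and $e^{DAt}m_0$ is a supersolution. Let $\bar c_t$ be the solution at time $0$ that starts from $c=\infty$ at time $-t$. We have shown that
$$\bar c_t\le e^{DAt}\Big[\mu\int_0^t\frac{e^{-\mu s}}{K^0_s}\,ds\Big]^{-1},\tag{11}$$
where $A$ depends on $t$ but not on $D$.

As $t\to\infty$, $\bar c_t$ decreases to a stationary solution $c$ that depends only on past velocities. If $c\equiv0$, all solutions die out by comparison. Otherwise, for $D>0$, the ratio $v$ of any positive solution to $c$ obeys
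$$\partial_tv+(\mathbf u-2D\nabla\ln c)\cdot\nabla v=D\nabla^2v+\mu cv(1-v).$$
Since $\int\min_xc\,dt=\infty$ by stationarity, $v\to1$. So $Z$ does not depend on the initial condition.

The mass balance $d\langle\bar c_t\rangle/dt=\mu\langle\bar c_t-\bar c_t^2\rangle$ gives, as $t\to\infty$,
$$\langle c^2\rangle=\langle c\rangle=Z\le1.\tag{12}$$
The same balance gives $\langle c_*^2\rangle\le1$ for the $D=0$ solution
$$c_*=\frac1{\mu I_0},\qquad I_t=\int_t^\infty\frac{e^{-\mu s}}{K^0_s}\,ds .$$

We now prove (A). Letting $D\to0$ and then $t\to\infty$ in (11) shows that $\limsup_{D\to0}c\le c_*$ almost surely. Since (12) gives uniform integrability,
$$\langle(c-c_*)_+\rangle\to0.\tag{13}$$
If $\mu<\mu_c$, then $I_0=\infty$ by (3), so $c_*=0$ and $Z\to0$.

If $\mu>\mu_c$, then $\mu c_*(X^0_s,-s)=-d\ln I_s/ds$, and therefore
$$\frac1t\int_0^tc_*(X^0_s,-s)\,ds=\frac1{\mu t}\ln\frac{I_0}{I_t}\to1-\frac{\mu_c}\mu\quad\text{almost surely.}$$
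By (4), the left side has mean at least $e^{-b}\langle c_*\rangle$ and mean square at most $e^b$. Hence $\langle c_*\rangle\le e^b(1-\mu_c/\mu)$. This extends to $\mu=\mu_c$ because $\mu c_*$ increases with $\mu$. With (13), it proves the upper bound in (8).

For the lower bound, let $c_1$ be the solution equal to $1$ at time $-t$. Its mean at time $-s$ is at most $\min(1,\langle\bar c_{t-s}\rangle)$. Jensen's inequality in (10), followed by (4), gives
$$0\ge\langle\ln K_t\rangle+\mu t-\mu e^b\int_0^t\min(1,\langle\bar c_{t-s}\rangle)\,ds .$$
Dividing by $t$, we obtain
$$\mu e^bZ\ge\mu+\limsup_{t\to\infty}t^{-1}\langle\ln K_t\rangle.\tag{14}$$
Now cut the trajectory into blocks of length $s$, and apply (4) to each block with $F=E_W|\ln K_s+\mu_cs|$. The last term in (14) is then at least $-\mu_c-e^b\langle|s^{-1}\ln K_s+\mu_c|\rangle$. Let $D\to0$ at fixed $s$, using dominated convergence or (7), and then let $s\to\infty$. The error vanishes by (3), and (A) follows.

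In the Kraichnan flow, $b=0$ and $\langle\ln K_t\rangle=-\mu_ct$. So (14) gives $Z\ge(1-\mu_c/\mu)_+\ge\langle c_*\rangle$ for every $D$. With (13), this implies $\langle|c-c_*|\rangle\to0$. Dufresne's identity [14] states that, for a standard Brownian motion $B$ and $\nu>0$, the integral $\int_0^\infty e^{\sigma B_s-\nu s}ds$ has the law of $2/(\sigma^2\Gamma)$, where $\Gamma$ is a gamma variable of shape $2\nu/\sigma^2$. Taking $\sigma^2=2\mu_c$ and $\nu=\mu-\mu_c$ shows that $c_*$ has the law of $(\mu_c/\mu)\Gamma$. This proves (B).

Statement (C) follows from the identity
$$\frac d{dt}\int\frac{P^2}c\,dx=\mu\int\Big(P^2-\frac{P^2}c\Big)dx-2D\int c\,\Big|\nabla\frac Pc\Big|^2dx,$$
in which the velocity has cancelled. Starting from $c=P=1$ and averaging over a long time, we obtain
$$\langle P^2/c\rangle\le\langle P^2\rangle.\tag{15}$$
Then $1=\langle P\rangle^2\le\langle c\rangle\langle P^2/c\rangle\le Z\langle P^2\rangle$.

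We turn to the anomalous exponent. From here on the flow is the Kraichnan flow and $\mu\le\mu_c$. For $n\ge1$, Itô's formula gives
$$\frac d{dt}\langle c^n\rangle\le n[\mu+(n-1)\mu_c]\langle c^n\rangle-n\mu\langle c^{n+1}\rangle,$$
where we dropped a nonpositive diffusive term. With $\langle c^{n+1}\rangle\ge\langle c^n\rangle^{1+1/n}$, this bounds every moment of $\bar c_t$. Using it for $n=2$, and then recursively in the stationary state, we find
$$\langle\bar c_t^2\rangle^{1/2}\le\frac{\mu+\mu_c+1/t}{\mu},\qquad\langle c^{n+1}\rangle\le C_nZ,\tag{16}$$
where $C_n=\prod_{k=0}^{n-1}(1+k\mu_c/\mu)$ does not depend on $D$.

We also need two tracers $X$ and $X'$ that start at the same point and have independent Brownian motions. Let $R=X'-X$. Their martingales $N$ and $N'$ have covariation $2\mu_c\chi(R)\,ds$. For deterministic $\alpha(s),\alpha'(s)\in[-1,1]$ and any functional $F\ge0$ of $R$ up to time $t$, Girsanov's theorem gives
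$$\Big\langle Fe^{\int_0^t(\alpha\,dN+\alpha'dN')}\Big\rangle=\hat E\Big[Fe^{\mu_c\int_0^t[\alpha^2+\alpha'^2+2\alpha\alpha'\chi(R_s)]ds}\Big].\tag{17}$$
Under $\hat E$, the separation is a diffusion with generator
$$\mathcal L=d_{jk}\partial_j\partial_k+2D\nabla^2+(\alpha+\alpha')(\partial_kd_{jk})\,\partial_j.\tag{18}$$

To bound $Z$ from above, we use fractional moments and a change of measure, a method developed for disordered polymers [15]. Let $0<q<1$. By Hölder's inequality, $\langle c\rangle^{2-q}\le\langle c^q\rangle\langle c^2\rangle^{1-q}$, so (12) gives $Z\le\langle c^q\rangle$.

The field $c(\cdot,-t)$ is independent of the velocity in $(-t,0)$. By (10), the conditional mean of $c(x,0)$ given that velocity is at most $Ze^{\mu t}P_t$, where $P_t=E_WK_t$. Jensen's inequality then yields the closed bound
$$Z^{1-q}\le e^{q\mu t}\langle P_t^q\rangle.\tag{19}$$

Write $P_t^q=(P_tK_t^{q-1})^q(K_t^q)^{1-q}$. Hölder's inequality, and (17) with $\alpha=q-1$ and $\alpha'=1$, give
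$$\langle P_t^q\rangle\le\langle K'_tK_t^{q-1}\rangle^q\langle K_t^q\rangle^{1-q}=e^{-q(1-q)\mu_ct}\Big[\hat E\,e^{2(1-q)\mu_c\int_0^t(1-\chi)ds}\Big]^q .$$
For $\mu<\mu_c$ choose $1-q=\sqrt{\mu/\mu_c}$. One more use of Jensen's inequality gives, for every $t$,
$$Z\le e^{-(\sqrt{\mu_c}-\sqrt\mu)^2t}\;\hat E\,e^{2\mu_c\int_0^t[1-\chi(R_s)]ds}.\tag{20}$$
For $\mu=\mu_c$ this is trivially true.

Let $\rho(r)$ equal $|r|$ near the origin and be smooth and positive elsewhere. We have $0\le1-\chi\le\min(2,C\rho^2)$ and $\mathcal L(\rho^2+\xi^2)\le C(\rho^2+\xi^2)$. The last factor in (20) is therefore at most $1+C\xi^2e^{Ct}$. Taking $t$ to be a small multiple of $\ln(1/\xi)$ proves the first part of (D).

The sharp exponent requires us to follow the pair up to its separation time
$$T=\lambda^{-1}\ln(1/\xi)$$
and beyond. From now on $\kappa$ is small, $D$ is small enough given $\kappa$, and the constants $C$ depend only on $\mathbf u^i$ and $\mathbf u^c$. Put $\mathcal L_0=d^i_{jk}\partial_j\partial_k$. This operator is in divergence form, so it preserves the uniform measure. In the spirit of [16], we construct a smooth function $\psi$ such that
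$$\sup|(\mathcal L_0+2D\nabla^2)\psi+\chi|\to0\quad\text{as }D\to0,\tag{21}$$
$$|\psi-\psi_1|+(\rho+\xi)|\nabla\psi|+\rho^2|\nabla\nabla\psi|\le C,\qquad\psi_1=-\frac{\ln(\rho^2+\xi^2)}{2\lambda}.\tag{22}$$

If only the quadratic term of (6) is kept, $\mathcal L_0+2D\nabla^2$ acts on radial functions as $\frac{\lambda}{2r}\partial_r\,r(r^2+\xi^2)\partial_r$. This maps $\psi_1$ to exactly $-1$. Hence $g_D=(\mathcal L_0+2D\nabla^2)\psi_1+\chi$ satisfies $|g_D|\le C\rho^2$. It has zero integral because $\int\chi=0$. As $D\to0$ it converges uniformly to a function $g_0$ with the same two properties.

The diffusion generated by $\mathcal L_0$ is elliptic on the punctured torus, and $\mathcal L_0\rho^{-1}\le-\frac\lambda4\rho^{-1}+C$. The Lyapunov criterion for exponential ergodicity [17] then gives $|e^{s\mathcal L_0}g_0|\le Ce^{-s/C}/\rho$. So $\psi_2=\int_0^\infty e^{s\mathcal L_0}g_0\,ds$ solves $\mathcal L_0\psi_2=-g_0$.

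Near the origin $\mathcal L_0\rho^2\ge\lambda\rho^2$. The expected integral of $|g_0|$ up to the exit from a small disk is therefore bounded, and so is $\psi_2$. Interior Schauder estimates on dyadic annuli give $\rho|\nabla\psi_2|+\rho^2|\nabla\nabla\psi_2|\le C$. We set
$$\psi=\psi_1+\zeta(\ln\rho/\ln\xi)\,\psi_2,$$
where $\zeta$ is smooth, equal to $1$ below $1/4$ and to $0$ above $1/2$. Then (22) holds. The cutoff and the term $2D\nabla^2(\zeta\psi_2)$ add errors of order $1/\ln(1/\xi)$ at most, so (21) holds too.

Now define
$$Y_t=\psi(R_t)-\psi(0)+\int_0^t\chi(R_s)\,ds,\qquad Y_t^*=\max_{s\le t}|Y_s| .$$
The coefficients of $\mathcal L-\mathcal L_0-2D\nabla^2$ are $O(\kappa\rho^2)$ at second order and $O(\kappa\rho)$ at first order. By (21) and (22), $Y$ has drift at most $C\kappa$ in absolute value and quadratic variation at most $Ct$. Doob's inequality gives, for $p>0$,
$$\hat E\,e^{pY_t^*}\le8\,e^{C(p^2+\kappa p)t}.\tag{23}$$

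For $t\ge T$, the following bounds hold on every path:
$$\int_0^T(1-\chi)\,ds\le C\kappa T+2Y_T^*,\quad\int_T^t\chi\,ds\le C\kappa T+3Y_t^*,\quad\psi(R_t)\le C\kappa T+2Y_t^*.\tag{24}$$
To see this, note that $\psi(0)=T+O(1)$ and $\psi\ge-C$. Inside the disk $|r|<\sqrt\kappa$ we have $\chi\ge1-C\kappa>0$, and outside it $\psi\le\kappa T$.

If $R$ first leaves this disk at a time $s_1<T$, then $s_1\ge\int_0^{s_1}\chi\ge\psi(0)-\kappa T-Y_T^*$. This gives the first bound. The second follows from the first and from $\int_0^t\chi\le T+C+Y_t^*$. For the third, only the case of $R_t$ inside the disk needs an argument. We then use the increment of $Y$ since the last visit to the boundary, or since time $0$ if there was no visit.

Inserting (23) and (24) in (20) at $t=T$ gives
$$Z\le\exp\big[-(\sqrt{\mu_c}-\sqrt\mu)^2T+C\kappa^2T\big].\tag{25}$$

Before proving the matching lower bound we need the stationary passive density $P$. The field $P_t$ is a martingale in $t$. Its pair correlation is the density of the separation of two uniformly seeded tracers, which for $D>0$ is a uniformly elliptic diffusion. Hence $P_t\to P$ in mean square, and (15) holds for the stationary fields by Fatou's lemma.

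The correlation $G(r)=\langle P(x)P(x+r)\rangle$ has unit integral and solves $(\mathcal L+2\mu_c\chi)G=0$, with $\alpha=\alpha'=1$. Fix a disk around the origin, independent of $\kappa$ and $D$, on which $\chi\ge1/2$. Outside it, Harnack's inequality gives $G\le C$. Inside it, $f=e^{4\mu_c\psi}$ satisfies
$$(\mathcal L+2\mu_c\chi)f=[-2\mu_c\chi+O(\kappa^2)]f<0,$$
so $G/f$ has no interior maximum. Therefore
$$G\le Ce^{4\mu_c\psi},\qquad\ln\langle P^2\rangle\le C\kappa T.\tag{26}$$

We bound $Z$ from below by following lineages that are diluted more slowly than typical ones. This is a version of the size-biasing method for branching processes [18]. For $0<q\le1$ define
$$M_s=e^{qN_s-q^2\mu_cs},\qquad Q_s(x)=E_W[M_sP(X_s,-s)].$$
Average (10), and apply Jensen's inequality under the probability weight $M_tP(X_t,-t)$. Independence of disjoint time intervals gives three facts under this weight:

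- The mean of $\ln(K_t/M_t)$ is $-(1-q)^2\mu_ct$.
- The mean of $\ln(c/P)$ at $(X_t,-t)$ is $\langle P\ln(c/P)\rangle\ge-\ln\langle P^2/c\rangle\ge-C\kappa T$, by (15) and (26).
- The mean of $c(X_s,-s)$ is $\langle Q_{t-s}c\rangle$.

Since $\ln Z\le0$, we obtain
$$\mu\int_0^t\langle Q_sc\rangle\,ds\ge[\mu-(1-q)^2\mu_c]\,t-C\kappa T.\tag{27}$$

The times $s<T$ contribute little. Put $t_1=1/\mu_c$. Then $c\le\bar c_{t_1}$, which depends only on the velocity in $(-t_1,0)$. Given that velocity, $Q_s$ has conditional mean $E_WM_{t_1}$ if $s\ge t_1$, and $E_W[M_sK_{t_1}/K_s]$ otherwise. In both cases the mean square is at most $e^2$. The Cauchy–Schwarz inequality and (16) give $\mu\langle Q_sc\rangle\le3e\mu_c$. Thus, for $t>T$ and a fixed constant $C_0$,
$$\mu\sup_{T\le s\le t}\langle Q_sc\rangle\ge\mu-(1-q)^2\mu_c-C_0\kappa T/t.\tag{28}$$

For $s\ge T$ we show that $Q_s$ is not too concentrated. Let $\theta=1/n$ with $n\ge2$, and write $Q_s^\theta=(Q_sM_T^{\theta-1})^\theta(M_T^\theta)^{1-\theta}$. Hölder's inequality under the weight $M_sP(X_s,-s)$ gives
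$$\langle Q_s^{1+\theta}\rangle\le\big\langle M_sM'_sM_T^{\theta-1}G(R_s)\big\rangle^\theta\,\big\langle M_T^{1+\theta}\big\rangle^{1-\theta}.$$
The second average equals $e^{\theta(1+\theta)q^2\mu_cT}$. For the first we use (17) with $\alpha'=q$, and with $\alpha=\theta q$ before time $T$ and $\alpha=q$ afterwards. Using $\chi\le1$ before time $T$, we find that it is at most
$$e^{\theta(1+\theta)q^2\mu_cT}\;\hat E\Big[G(R_s)\,e^{2q^2\mu_c\int_T^s\chi}\Big].$$
By (23), (24) and (26), the last factor is at most $e^{C\kappa^2s}$. Hölder's inequality and (16) now yield
$$\langle Q_sc\rangle^{n+1}\le\langle Q_s^{1+\theta}\rangle^n\langle c^{n+1}\rangle\le C_nZ\,e^{(1+1/n)q^2\mu_cT+C\kappa^2s}.\tag{29}$$

It remains to choose $q$. If $\mu>2C_0\kappa^{5/3}$, take $(1-q)^2\mu_c=\mu-2C_0\kappa^{5/3}$ and $t=\kappa^{-2/3}T$. By (28), there is an $s\in[T,t]$ at which $\langle Q_sc\rangle$ exceeds a positive constant independent of $D$. If instead $\mu\le2C_0\kappa^{5/3}$, take $q=1$. Then $Q_s=P$ for all $s$, the limit $t\to\infty$ in (28) gives $\langle Pc\rangle\ge1$, and we use $s=T$.

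In both cases
$$q^2\mu_c\le(\sqrt{\mu_c}-\sqrt\mu)^2+C\kappa^{4/3},\qquad\kappa^2s\le\kappa^{4/3}T .$$
Letting $D\to0$ and then $n\to\infty$ in (29) gives
$$\limsup_{D\to0}\frac{\ln Z}{\ln\xi}\le\frac{(\sqrt{\mu_c}-\sqrt\mu)^2}\lambda+C\kappa^{4/3}.\tag{30}$$
Since $1/\lambda=4\tau/(1-\kappa)$, Eqs. (25) and (30) prove (9). This completes the proof of (D).

We can now compare with the collapse of Ref. [4]. By (B), the limiting carrying capacity is a function of $(\mu\tau+\beta)/\kappa^\gamma$ only for $\beta=0$ and $\gamma=1$. The power law in the cutoff proposed there holds below $\mu_c$. Above $\mu_c$, however, the exponent is exactly zero, whereas the fitted exponent is positive at every growth rate. This does not contradict the simulations, which used a different flow and had $\ln(1/\xi)\approx3.9$. The power law (9) gives a strong reduction only when $\kappa\ln(1/\xi)$ is large.

The order of limits also matters. Taking $\mu\to0$ first, as in [3], leads to $Z=1/\langle P^2\rangle$, which by (C) is a lower bound at all growth rates. Its exponent is the correlation codimension of the tracers, $8\kappa+O(\kappa^2)$ [8]. Taking $D\to0$ first and then $\mu\to0$, Eq. (9) gives $4\kappa+O(\kappa^{4/3})$. To leading order this is the information codimension [8,9], which is half as large.

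In summary, a population in a smooth compressible random flow keeps a finite carrying capacity at vanishing diffusivity only if it grows at least as fast as the flow dilutes it along backward trajectories. For white-in-time flows we obtained the exact limit of $Z$ above this threshold, and the exponent below it to leading order in $\kappa$. An arbitrarily small compressibility can therefore remove almost all the biomass of a population that grows and diffuses slowly enough. We have not shown that Navier–Stokes turbulence satisfies (4), although the collapse below $\mu_c$ does not need that condition. The exact exponent at large $\kappa$ remains open. Since $\mu_c$ can be measured from tracer trajectories alone, the curve $1-\mu_c/\mu$ can be tested in turbulence without any fit.

---

[1] R. A. Fisher, Ann. Eugenics **7**, 355 (1937); A. Kolmogorov, I. Petrovsky and N. Piscounov, Moscow Univ. Bull. Math. **1**, 1 (1937).

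[2] R. Benzi and D. R. Nelson, Physica D **238**, 2003 (2009).

[3] P. Perlekar, R. Benzi, D. R. Nelson and F. Toschi, Phys. Rev. Lett. **105**, 144501 (2010).

[4] P. Perlekar, R. Benzi, D. R. Nelson and F. Toschi, arXiv:1109.4124 (2011); J. Turbul. **14**, 161 (2013).

[5] R. Benzi, D. R. Nelson, S. Shankar, F. Toschi and X. Zhu, Rep. Prog. Phys. **85**, 096601 (2022).

[6] J. Bauermann, R. Benzi, D. R. Nelson and F. Toschi, arXiv:2606.28260 (2026).

[7] D. A. Birch, Y.-K. Tsang and W. R. Young, Phys. Rev. E **75**, 066304 (2007).

[8] J. Bec, K. Gawędzki and P. Horvai, Phys. Rev. Lett. **92**, 224501 (2004); arXiv:nlin/0310015.

[9] I. Fouxon, arXiv:1110.1625 (2011).

[10] D. Ruelle, J. Stat. Phys. **85**, 1 (1996).

[11] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[12] B. Dennis and G. P. Patil, Math. Biosci. **68**, 187 (1984).

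[13] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press, 1990).

[14] D. Dufresne, Scand. Actuar. J. **1990**, 39 (1990).

[15] B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, Commun. Math. Phys. **287**, 867 (2009); H. Lacoin, Commun. Math. Phys. **294**, 471 (2010).

[16] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).

[17] S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993).

[18] R. Lyons, R. Pemantle and Y. Peres, Ann. Probab. **23**, 1125 (1995).
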